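# Recursive program schemes beyond guardedness: an exact solution theorem and its completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milius and Moss proved that every guarded recursive program scheme has a unique solution. We prove this for head-normalising systems, which may be unguarded and may carry side equations. For schemes over arbitrary set functors, the new hypothesis is also necessary. We then show that the strengthening is essential even for finite systems. Unique solvability of finite guarded schemes does not imply all identities between algebraic trees, which answers a question of Adámek, Milius and Velebil negatively. The finite fragment of our theorem does imply them all.

## 1. Results

Let $H$ be an endofunctor of a category with finite coproducts. An algebra $a:HA\to A$ is a *completely iterative algebra* (cia) if every $d:X\to HX+A$ has a unique solution $g=[a\cdot Hg,\mathrm{id}]\cdot d$. We write $T_H$ for the monad of final coalgebras of $H(-)+X$, when these exist. A transformation into $T_H=HT_H+\mathrm{Id}$ is *ideal* if it factors through $HT_H$.

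### Previous work

Milius and Moss [MM, §§6–7] prove that a guarded scheme $e:V\to T_{H+V}$ has a unique uninterpreted solution. They also prove that it has a solution in every Elgot algebra, and a unique one in every cia. De Marchi, Ghani and Lüth [DGL] prove a related uninterpreted theorem for guarded systems given by monads. Milius, Moss and Schwencke [MMS] allow extra operations specified by GSOS rules, and still require guards. Unguarded equations are treated for signatures in [C1], and categorically for first-order equations in [ABMV].

For finite schemes, Adámek, Milius and Velebil [AMV] construct the initial monad $S$ in which every finite guarded scheme has a unique solution. It maps onto the context-free monad $C$, which for a signature is the monad of algebraic trees. They leave open whether $S=C$, and I know of no later answer. Milius, Pattinson and Wißmann [MPW] characterise $C$ by a different universal property. That property uses finitely generated monads, which may need infinitely many defining equations.

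### The solution theorem

A *system* consists of a monad $(P,\eta,\mu)$ and natural transformations $\sigma:H\to P$ (the givens) and $l,r:V\to P$ (the two sides of the equations). For $\theta:G\to P$ put $\bar\theta=\mu\cdot\theta P$, and put
$$j=[\bar\sigma,\eta]:HP+\mathrm{Id}\to P.$$

Call $g:PX\to Y$ *invariant* if $g\bar l_X=g\bar r_X$. The system is **head-normalising** if, for every $k:HPX+X\to Y$, there is exactly one invariant $g$ with $gj_X=k$.

A *solution* in an $H$-algebra $(A,a)$ is an Eilenberg–Moore structure $\beta:PA\to A$ with $\beta\sigma_A=a$ and $\beta l_A=\beta r_A$. A *solution* in a monad $M$ equipped with $\rho:H\to M$ is a monad morphism $h:P\to M$ with $h\sigma=\rho$ and $hl=hr$.

**Theorem A.** A head-normalising system has:

1. exactly one solution in every cia;
2. exactly one solution in every $(M,\rho)$ for which all $(MX,\bar\rho_X)$ are cias, in particular in $T_H$;
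3. a solution in every Elgot algebra, when $T_H$ exists.

A *scheme* is a system for which $[\bar\sigma,\bar l,\eta]:HP+VP+\mathrm{Id}\to P$ is invertible. We then write $e$ for $r$. The schemes of [MM] are the case $P=T_{H+V}$, and the free monad on $H+V$ is another choice of $P$. A scheme is *guarded* if $e=\bar\sigma f$ for some $f:V\to HP$. Guarded schemes are head-normalising (§2).

In $\mathbf{Set}$, *head reduction* rewrites the element $\bar l_X(v)$ of $PX$ to $\bar e_X(v)$.

**Theorem B.** In $\mathbf{Set}$, every scheme has a solution in every nonempty cia. For any cia $A$ with at least two elements, the following are equivalent:

- (a) head reduction terminates on every $PX$;
- (b) the scheme is head-normalising;
- (c) the solution in $A$ is unique.

Suppose that $P=T_{H+V}$ and that $T_H\emptyset\to T_H1$ takes at least two values. Then (a)–(c) hold if and only if $e$ has exactly one uninterpreted solution in the sense of [MM].

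### Finite systems

Let $\Sigma$ be a finitary signature. A *$\Sigma$-clone* is a finitary monad $M$ on $\mathbf{Set}$ with an element of $M(n)$ chosen for each $n$-ary symbol.

A *finite guarded scheme* $E$ has finitely many unknowns $\varphi$. Each has one equation $\varphi(\vec x)=o(\vec t)$, where $o\in\Sigma$ and the $t_i$ are finite terms. The trees obtained by unfolding terms over such schemes are the *algebraic trees*. They form a clone $C_\Sigma$.

A finite set $R$ of further equations is *stable* over $E$ if each of its equations passes the following test. Unfold the root of each side if it is an unknown. The two sides must then be the same variable, or be $o(\vec s)$ and $o(\vec t)$ with every $s_i=t_i$ derivable from $E\cup R$ in equational logic.

Consider two properties of a clone.

- **(U)** Every finite guarded scheme has exactly one solution.
- **(U⁺)** In addition, that solution satisfies every stable set of equations.

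Property (U) is the finite form of the Milius–Moss theorem. Property (U⁺) is a finite form of Theorem A (§3).

**Theorem C.** Let $f$ be binary, write $F(x,y,z)=f(x,f(y,z))$, and consider
$$X(x)=F(x,X(X(x)),X(Y(x))),\qquad Y(x)=F(x,Y(x),Y(x)),\qquad q=f(q,q).$$
Both $X(q)$ and $q$ unfold to the full binary tree, but they differ in some clone satisfying (U). The canonical map $S_\Sigma\to C_\Sigma$ of [AMV] is an isomorphism if and only if all symbols of $\Sigma$ have arity at most one.

**Theorem D.** For every $\Sigma$, the clone $C_\Sigma$ is initial among the clones satisfying (U⁺).

Thus (U⁺) is strictly stronger than (U), and no principle valid for trees can imply more identities between solutions of finite guarded schemes.

**Sources of ideas.** The reduction to a flat equation in Theorem A comes from [MM]. The case where $j$ is invertible is that of the coalgebraic monads of [DGL]. Theorem B uses the strict solutions of [ABMV]. Stable sets are a version of Courcelle's self-proving sets [C2].

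The combinatorial core of Theorem D (Lemmas 5 and 6) is the elimination and balancing method of Sénizergues [S], in Jančar's formulation [J]. They used it to obtain complete proof systems for deterministic pushdown equivalence. We reprove it in the form needed for the universal property. The model in Theorem C is, to my knowledge, a new construction.

## 2. Proofs of Theorems A and B

For $\theta:G\to P$ and any Eilenberg–Moore algebra $\beta$, naturality and the monad laws give
$$\theta=\bar\theta\cdot G\eta,\qquad \mu\cdot\bar\theta P=\bar\theta\cdot G\mu,\qquad \beta\bar\theta_A=\beta\theta_A\cdot G\beta. \tag{1}$$

### Proof of Theorem A

**Part 1.** Let $n_X:PX\to HPX+X$ be the invariant morphism with $n_Xj_X=\mathrm{id}$. By uniqueness, every invariant $g$ satisfies $g=gj_Xn_X$.

Let $(A,a)$ be a cia. Call $g:PX\to A$ an *extension* of $f:X\to A$ if $g$ is invariant and $gj_X=[a\cdot Hg,f]$. This is equivalent to $g=[a\cdot Hg,f]\cdot n_X$, which says that $g$ solves the flat equation $(\mathrm{id}+f)\cdot n_X$. So every $f$ has exactly one extension.

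Let $\beta$ be the extension of $\mathrm{id}_A$. Then $\beta\eta_A=\mathrm{id}$. By naturality, $\beta\cdot Pf$ extends $f$ for every $f$.

By the second identity in (1), $\beta\mu_A$ is invariant and satisfies $\beta\mu_Aj_{PA}=[a\cdot H(\beta\mu_A),\beta]$. Thus $\beta\mu_A$ and $\beta\cdot P\beta$ both extend $\beta$, so they are equal. The first identity in (1) gives $\beta\sigma_A=a$ and $\beta l_A=\beta r_A$. Hence $\beta$ is a solution.

Conversely, the third identity in (1) shows that every solution extends $\mathrm{id}_A$. This proves uniqueness.

Any $H$-algebra homomorphism $k:A\to A'$ between cias preserves these solutions, because $k\beta$ and $\beta'\cdot Pk$ both extend $k$.

**Part 2.** Let $\beta_{MX}$ be the solution in $MX$, and put $h_X=\beta_{MX}\cdot P\eta^M_X$. The maps $Mf$ and $\mu^M_X$ are $H$-algebra homomorphisms, so they preserve solutions. Hence $h$ is natural and $\mu^M_Xh_{MX}=\beta_{MX}$. We have $h\eta=\eta^M$ and
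$$h_X\mu_X=\beta_{MX}\cdot P\beta_{MX}\cdot PP\eta^M_X=\mu^M_X\cdot h_{MX}\cdot Ph_X.$$
So $h$ is a monad morphism. Naturality gives $h\sigma=\bar\rho\cdot H\eta^M=\rho$ and $hl=hr$.

For any solution $h'$, the map $\mu^M_Xh'_{MX}$ is a solution in $MX$, so it equals $\beta_{MX}$. Composing with $P\eta^M_X$ gives $h'=h$. Finally, the algebras $T_HX$ are cias [MM, §3].

**Part 3.** Elgot algebras are the Eilenberg–Moore algebras $\tilde a:T_HA\to A$ [MM, §3]. If $h$ is the solution in $T_H$, then $\tilde a\cdot h_A$ is a solution in $A$. ∎

### Recovering the Milius–Moss theorems

For a scheme, write $g=[g_1,g_2,g_3]$ on $HPX+VPX+X$. If $e=\bar\sigma f$, invariance says exactly that
$$g_2=g_1\cdot H\mu_X\cdot f_{PX}.$$
So guarded schemes are head-normalising.

The converse fails. Over rational vector spaces, $e=2l+\bar\sigma f$ is head-normalising by the same calculation, although unfolding never removes the unknown from the head.

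Now let $P=T_{H+V}$. Every ideal transformation $H+V\to T_H$ extends to a unique monad morphism $P\to T_H$ [MM, §4]. So the uninterpreted solutions of [MM] correspond bijectively, via $h\mapsto hl$, to those of our solutions $h$ for which $hl$ is ideal. If $e$ is guarded, then $hl=he$ is automatically ideal. This recovers their uninterpreted theorem.

Their interpreted solutions must also satisfy $\beta\hat e_A=\beta$, where $\hat e:P\to P$ is the monad morphism extending $[\sigma,e]$. The same freeness gives $h\hat e=h$, so $\beta=\tilde a h_A$ satisfies this condition. Our uniqueness statement does not need it.

### Proof of Theorem B

A map is invariant exactly when it is constant along reduction steps. Reduction is deterministic, and its normal forms are the image of the injection $j$. This gives (a)⇒(b), and Theorem A gives (b)⇒(c).

Now take any scheme and any $b\in A$. Call an extension *$b$-strict* if it sends every divergent element to $b$. Each $f:X\to A$ has exactly one $b$-strict extension. It is the solution of the flat equation that sends divergent elements to the parameter $b$, and other elements to their normal form followed by $\mathrm{id}+f$.

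The maps $Pf$ and $\mu$ send reduction steps to reduction steps, so they preserve divergence. The existence proof in Part 1 therefore applies with "$b$-strict extension" in place of "extension". It gives a solution $\beta^b$, and these solutions are preserved by homomorphisms that preserve the chosen points.

If (a) fails, then $PA$ contains a divergent element, so different points $b$ give different solutions. Hence (c)⇒(a).

For the last claim, let $P=T_{H+V}$ and $b\in T_H\emptyset$. The images of $b$ in the sets $T_HX$ are not variables, and they are preserved by the maps $T_Hf$ and by the multiplication. The construction in Part 2 gives a solution $h^b:P\to T_H$ sending divergent elements to these images. If $e$ is ideal, no reduction step produces a variable, so $h^bl$ is ideal.

Suppose (a) fails. If $e$ is not ideal, then $he$ takes a variable as a value for every monad morphism $h$, so there is no solution in the sense of [MM]. If $e$ is ideal, the $h^b$ give at least two such solutions.

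Suppose (a) holds. It suffices to show that $e$ is ideal. Otherwise $e_1(v)=\eta_1(*)$ for some $v\in V1$. In the $(H+V)$-cia $P1$, solve $t=\bar l_1(Vt(v))$ for $t:1\to P1$. Then $t$ reduces to $\bar e_1(Vt(v))=t$, contradicting (a). ∎

## 3. Terms and derivatives

Fix a finite guarded scheme $E$. Every symbol $\delta$ has an equation $\delta(\vec x)=o(\delta_0,\dots,\delta_{k-1})$ with $o\in\Sigma$. For a given symbol this is the trivial equation.

The term $u=\delta(\vec u)$ has *root* $\delta$, *head* $o$, and *derivatives* $u_d=\delta_d(\vec u)$. Variables have no derivatives. Iterating defines $u_w$ for words $w$, and $u(\vec v)_w=u_w(\vec v)$ whenever $u_w$ is defined.

The tree $|u|$ has as nodes the words $w$ for which $u_w$ is defined. The label of $w$ is the head of $u_w$, or $u_w$ itself if that is a variable. A *branch* is an infinite word all of whose prefixes are nodes. The map $u\mapsto|u|$ is the unique solution of $E$ in trees.

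A *congruence* is an equivalence relation $\Theta$ on terms such that $u\,\Theta\,u'$ and $v_i\,\Theta\,v_i'$ imply $u(\vec v)\,\Theta\,u'(\vec v')$. Let $\Theta^\circ$ consist of the pairs $(u,v)\in\Theta$ that are either the same variable, or have the same head and satisfy $u_d\,\Theta\,v_d$ for all $d$. The substitution rule for derivatives shows that $\Theta^\circ$ is again a congruence.

Let $\Theta$ be generated by $E\cup R$. Stability of $R$ means $R\subseteq\Theta^\circ$. Since $E\subseteq\Theta^\circ$ always holds, stability gives $\Theta=\Theta^\circ$.

Let $P$ be the monad of terms modulo $\Theta$, and let $H$ be the functor of $\Sigma$. Then $j$ is surjective by guardedness and injective because $\Theta=\Theta^\circ$. So $P$, with $l=r=\sigma$, is a head-normalising system. Its solutions are the solutions of $E\cup R$. By Theorem A, (U⁺) holds in $C_\Sigma$ and in the clone of all operations on any cia.

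In the example of Theorem C, the set $\{X(q)=q,\ Y(q)=q\}$ is stable. So (U⁺) proves $X(q)=q$.

## 4. Proof of Theorem C

Until §4.4, let $\Sigma=\{f\}$. Nodes are then binary words, and all leaves are variables. We build a clone of trees in which some branches are marked. The marks record where the stack of the scheme for $X$ is being simulated.

### 4.1 Stacks and gates

Put $a=0$, $b=10$, $c=11$. These are the three directions of $F$.

A *stack* is a word over $\{X,Y\}$, with its top on the left. Define $\mathrm{st}(v)$ partially for $v\in\{a,b,c\}^*$, starting from $\mathrm{st}(\varepsilon)=X$. On a nonempty stack:

- $a$ deletes the top;
- if the top is $X$, then $b$ replaces it by $XX$ and $c$ replaces it by $XY$;
- if the top is $Y$, then $b$ and $c$ do nothing.

Call $v$ *inner* if $\mathrm{st}(v)$ is defined and nonempty, and an *exit* if $\mathrm{st}(v)$ is empty. The exits are the leaves of $|X(x)|$. Two stacks are *comparable* if one is a prefix of the other.

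Let $\Pi\subseteq\{b,c\}^\omega$ be the set of words that share a tail with $bc\,bc^2\,bc^3\cdots$.

**(F1)** *Start with any stack whose top is $X$, and follow $\pi\in\Pi$. From some point on, the stacks reached are pairwise incomparable.*

Below its top, the stack after $k$ letters begins with a record of those $k$ letters in reverse. If the stacks at times $k<k'$ are comparable, then the first $k$ letters of $\pi$ occur again, shifted by $k'-k$. This is impossible once they contain a factor $bc^Nb$ that occurs only once in $\pi$.

Let $\|t\|\in\mathbb N\cup\{\infty\}$ be the least depth of a leaf of the tree $t$. For a term $s$, let $\|s\|$ be the norm of $|s|$. Call $t$ a **gate** if every exit $v$ is a node of $t$ and the norms of the subtrees $t|_v$ at exits have a common finite bound $k$.

**(F2)** *If $t$ is a gate and $v$ is inner, then $|\mathrm{st}(v)|\le\|t|_v\|\le|\mathrm{st}(v)|+k$. If also $\mathrm{st}(v)$ has top $X$, then $t|_v$ is a gate.*

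Every leaf below $v$ extends an exit, and $va^{|\mathrm{st}(v)|}$ is a nearest exit. This gives the inequalities. If $\mathrm{st}(v)=X\beta$ and $v'$ is an exit, then $\mathrm{st}(vv')=\beta$, so $\|t|_{vv'}\|\le|\beta|+k$.

Now let $s$ be a term over **any** finite guarded scheme. A *witness* for $s$ is a triple $(w,z,\pi)$ of two binary words and some $\pi\in\Pi$, such that $s_w$ has a root $\delta$ and $|\delta(\vec x)_z|$ is a gate. Define
$$L(s)=\{wz\pi:(w,z,\pi)\text{ is a witness for }s\}.$$
These words are branches of $|s|$.

A *marked tree* is a tree $t$ with a set $K$ of its branches. It *displays the stack* if all exits are nodes of $t$ and, for all inner $v$ and all $\pi\in\Pi$,
$$v\pi\in K\iff \mathrm{st}(v)\text{ has top }X.$$

### 4.2 A scheme that displays the stack contains gates

**Lemma 1.** Fix a finite guarded scheme. Suppose each term $s$ is assigned a set $K(s)$ of branches of $|s|$, subject to two conditions.

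- **(K1)** For each node $w$, we have $w\rho\in K(s)$ if and only if $\rho\in K(s_w)$.
- **(K2)** Suppose $\rho$ is a branch of $|u|$, and the tuples $\vec r,\vec r'$ have finite norm at the same positions. Then $\rho\in K(u(\vec r))$ if and only if $\rho\in K(u(\vec r'))$.

If $(|s|,K(s))$ displays the stack, then $\Pi\subseteq L(s)$.

*Proof.* Fix $\pi\in\Pi$. Suppose inner words $v,v'$ have incomparable stacks whose longest common prefix has length $p$. Then $a^p\pi$ lies in exactly one of $K(s_v)$ and $K(s_{v'})$. Therefore, for inner words,
$$s_v=s_{v'}\ \Longrightarrow\ \mathrm{st}(v)\text{ and }\mathrm{st}(v')\text{ are comparable}. \tag{2}$$

*Step 1: one term occurs over two incomparable stacks.* Call a binary prefix $w_0$ of $\pi$ a *stair* if the rest of $\pi$ is a branch of $|\delta(\vec x)|$, where $\delta$ is the root of $s_{w_0}$. If $w_0$ is not a stair, then some later derivative along $\pi$ is an argument of $s_{w_0}$. Terms are finite, so there are infinitely many stairs.

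Extend each stair along $\pi$ by a word $d$ of length at most one, so that $w_0d\in\{b,c\}^*$. By pigeonhole and (F1), we find a term $u=\delta(\vec x)_d$ and two such extended stairs $w,w'$ with
$$s_w=u(\vec r),\qquad s_{w'}=u(\vec r'),\qquad \mathrm{st}(w)=X\beta,\qquad \mathrm{st}(w')=X\beta'.$$
Here $\beta,\beta'$ are incomparable, and $\vec r,\vec r'$ have finite norm at the same positions.

Write $\pi=w\pi'$, so that $\pi'$ is a branch of $|u|$. If $v$ is inner or an exit, then $wv$ and $w'v$ are inner, with stacks $\mathrm{st}(v)\beta$ and $\mathrm{st}(v)\beta'$.

*Step 2: the leaves of $|u|$ avoid high stacks.* Call $v\in\{a,b,c\}^*$ *critical* if it is prefix-minimal among the words of $\{a,b,c\}^*$ that extend or equal a leaf of $|u|$. Such a word is a leaf followed by at most one binary digit. So, where defined, the pairs $(s_{wv},s_{w'v})$ with $v$ critical range over a finite set.

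Suppose two critical inner words $v_1,v_2$ give the same pair, and
$$|\mathrm{st}(v_2)|\ge|\mathrm{st}(v_1)|+|\beta|+|\beta'|.$$
By (2), both $\mathrm{st}(v_1)\beta$ and $\mathrm{st}(v_1)\beta'$ are prefixes of $\mathrm{st}(v_2)$. This makes $\beta,\beta'$ comparable, a contradiction. Hence the stack lengths at critical inner words have a finite bound $\ell$.

Choose a prefix $z\in\{b,c\}^*$ of $\pi'$ with $\mathrm{st}(z)=X\gamma$ and $|\gamma|>\ell$. Let $v$ be any exit. No prefix of $z$ is critical, since $\pi'$ is a branch of $|u|$. No longer prefix of $zv$ is critical, since its stack ends in $\gamma$. So $zv$ is a non-leaf node of $|u|$.

*Step 3: $|u_z|$ is a gate.* It remains to bound $\|u_{zv}\|$ over all exits $v$. The stacks at $wzv$ and $w'zv$ are $\gamma\beta$ and $\gamma\beta'$, independently of $v$. Let $p$ be the length of their longest common prefix. The following argument is symmetric in $w,w'$, so assume that $\gamma\beta$ continues with $X$ after this prefix.

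The word $\rho=a^p\pi$ lies in $K(u_{zv}(\vec r))$ but not in $K(u_{zv}(\vec r'))$. By (K2), it is not a branch of $|u_{zv}|$. So $zvy$ is critical for some prefix $y\in\{a,b,c\}^*$ of $\rho$.

As $v$ varies, the terms $s_{wzvy}$ range over a finite set. The stack at $wzvy$ depends only on $y$. By (F1) and (2), distinct sufficiently long prefixes $y$ give distinct terms. Hence only finitely many $y$ occur, and their binary lengths bound $\|u_{zv}\|$.

Thus $|\delta(\vec x)_{dz}|$ is a gate. Writing $w=w_0d$ and $\pi'=z\pi''$, the triple $(w_0,dz,\pi'')$ is a witness. So $\pi\in L(s)$. ∎

**Lemma 2.** If $|u|$ is a gate, then $(|u|,L(u))$ displays the stack.

*Proof.* Let $N(s)$ be the set of branches along which $\|s_w\|$ tends to $\infty$ in $\mathbb N\cup\{\infty\}$. This assignment satisfies (K1). It also satisfies (K2): under the hypothesis there, the two norms at each node of $\rho$ are both infinite or differ by a bounded amount.

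By (F2), $(|s|,N(s))$ displays the stack whenever $|s|$ is a gate. In that case Lemma 1 gives $\Pi\subseteq L(s)$. It also follows that $L(s)\subseteq N(s)$ for every $s$, because substitution does not lower norms.

Let $v$ be inner and $\pi\in\Pi$. If the top at $v$ is $X$, then $|u_v|$ is a gate, so $\pi\in L(u_v)$ and hence $v\pi\in L(u)$. If the top is $Y$, then $v\pi\notin N(u)$, so $v\pi\notin L(u)$. ∎

### 4.3 The model

Marked trees form a clone. Substituting $(t_i,K_i)$ for $x_i$ in $(t,K)$ gives the tree $t(\vec t)$ with marks
$$K\cup\{w\rho:\ w\text{ is an }x_i\text{-leaf of }t,\ \rho\in K_i\}. \tag{3}$$
Variables and the operation $f(x_1,x_2)$ have no marks.

**Lemma 3.** For each finite guarded scheme $E$, the map $h_E(s)=(|s|,L(s))$ preserves substitution and is a solution of $E$.

*Proof.* We first show that every element of $L(s)$ has witnesses with arbitrarily long first component. Take a witness $(w,z,\pi)$ with root $\delta$, and write $\pi=y\pi'$ with $y\in\{b,c\}^*$ as long as desired.

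The tree of $u=\delta(\vec x)_{zy}$ is a gate by (F2). By Lemma 2, $\pi'\in L(u)$, say with witness $(w',z',\pi'')$. Since $s_{wzy}$ is an instance of $u$, the triple $(wzyw',z',\pi'')$ is a witness for the original branch.

It follows that $L$ satisfies (K1). Consider a branch $\rho$ of $|s(\vec r)|$.

- If $\rho$ is a branch of $|s|$, then $s$ and $s(\vec r)$ have the same roots along $\rho$. They therefore have the same witnesses for $\rho$.
- Otherwise $\rho=w\rho'$ with $s_w=x_i$. By (K1), $\rho\in L(s(\vec r))$ if and only if $\rho'\in L(r_i)$.

This is formula (3). Finally, the two sides of an equation of $E$ have the same derivatives, so they have the same marks by (K1). ∎

Let $M$ be the union of the images of all the maps $h_E$. Disjoint unions of schemes show that $M$ is a subclone.

**Lemma 4.** $M$ satisfies (U).

*Proof.* Lemma 3 gives existence. Let $h$ be any solution of $E$ in $M$, extended to terms. By uniqueness in trees, $h(s)=(|s|,K(s))$ for some assignment $K$. By (3) and the equations of $E$, this assignment satisfies (K1) and (K2). We show that $K=L$.

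Let $(w,z,\pi)$ be a witness for $s$ with root $\delta$, and put $u=\delta(\vec x)_z$. By definition of $M$, we have $h(u)=h_{E'}(u')$ for some $E'$ and $u'$. The tree $|u'|=|u|$ is a gate, so Lemma 2 gives $\pi\in L(u')=K(u)$. Since $s_{wz}$ is an instance of $u$, we get $wz\pi\in K(s)$. Thus $L(s)\subseteq K(s)$.

Conversely, let $\rho\in K(s)$ and write $h(s)=h_{E'}(s')$. Take a witness $(w,z,\pi)$ for $s'$ with $\rho=wz\pi$. The term $s'_{wz}$ is an instance of a term whose tree is a gate. By Lemma 2 and (3), the marked tree
$$(|s'_{wz}|,L(s'_{wz}))=(|s_{wz}|,K(s_{wz}))$$
displays the stack. Lemma 1, applied to $E$ and $K$, gives $\pi\in L(s_{wz})$. Hence $\rho\in L(s)$. ∎

For the scheme in Theorem C, $|X(x)|$ is a gate, so $\Pi\subseteq L(X(q))$. Every derivative of $q$ is $q$, whose tree has no leaves, so $L(q)=\emptyset$. Therefore **$X(q)\ne q$ in $M$**.

### 4.4 Other signatures and the monad $S_\Sigma$

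The categorical formulation of finite schemes also allows variables as right-hand sides, and any finitely presentable functor of unknowns. We check that $M$ solves such schemes uniquely too.

Variable right-hand sides are eliminated by substitution. A finitely presentable functor of unknowns amounts to a finite signature with *flat* equations $\varphi(\vec x)=\psi(\vec y)$, whose arguments are variables. Choosing representatives gives an ordinary guarded scheme $E$. The two sides of each flat equation have the same head, and their derivatives are equal modulo the flat equations.

So terms equal modulo the flat equations have the same tree. At each non-leaf node, their derivatives have roots $\delta,\delta'$ with $|\delta(x,\dots,x)|=|\delta'(x,\dots,x)|$. Being a gate does not depend on the names of variables, so the two terms have the same marks. Thus $h_E$ respects the flat equations, and uniqueness follows from Lemma 4.

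Now suppose $\Sigma$ has a symbol $g$ of arity at least two. In $M$, interpret $g(\vec x)$ as $f(x_1,x_2)$ and every other symbol as the constant $q=f(q,q)$. Guarded $\Sigma$-schemes translate to guarded $\{f\}$-schemes, so they have unique solutions in $M$.

Write the example with $g(x,y,\dots,y)$ in place of $f(x,y)$. Then $X(q)$ and $q$ have the same $\Sigma$-tree and differ in $M$. The morphism $S_\Sigma\to M$ preserves solutions, so they differ in $S_\Sigma$. Hence $S_\Sigma\to C_\Sigma$ is not injective.

Finally, suppose all arities are at most one. Trees are then words. An infinite algebraic tree is ultimately periodic, because its only branch has two stairs with the same root.

In a clone satisfying (U), let $z_v$ be the unique constant with $z_v=v(z_v)$, for each nonempty word $v$ of unary symbols. Uniqueness gives $z_{v^k}=z_v$ and $z_{uv}=u(z_{vu})$. So $uv^\omega\mapsto u(z_v)$ is well defined. Together with evaluation of finite terms, it is a clone morphism from $C_\Sigma$. It is the only one, because morphisms preserve solutions. Thus $C_\Sigma$ is initial, and $S_\Sigma\cong C_\Sigma$. ∎

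## 5. Proof of Theorem D

Call a pair of terms *valid* if the two terms have the same tree.

**Proposition.** Every valid pair $(s,t)$ over a finite guarded scheme $E$ belongs to a stable set over some finite guarded extension of $E$.

This implies Theorem D. Indeed, $C_\Sigma$ satisfies (U⁺) by §3. In any clone satisfying (U⁺), send $|s|$ to the value of $s$ under the solution of its scheme. The Proposition, applied to disjoint unions of schemes, shows that this map is well defined. It preserves substitution, and it is the only morphism because morphisms preserve solutions.

### 5.1 Levels

Restrict to the finitely many symbols occurring in $E,s,t$. In §§5.1–5.3 we allow *rational* terms, that is, possibly infinite terms with finitely many distinct subterms. The definitions of §3 apply unchanged.

For a non-variable term $g$, let $\mu x.g$ be the unique term $z$ with $z=g[z/x]$. Call a congruence *closed* if it obeys the rule
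$$u\,\Theta\,g[u/x]\ \Longrightarrow\ u\,\Theta\,\mu x.g\qquad(g\text{ not a variable}). \tag{4}$$
The valid pairs form a closed congruence. Any congruence $\Theta$ has the following property.

**(F3)** *If the premise of (4) lies in $\Theta^\circ$ and its conclusion lies in $\Theta$, then its conclusion lies in $\Theta^\circ$.*

Indeed, $u_d\ \Theta\ g_d[u/x]\ \Theta\ g_d[\mu x.g/x]=(\mu x.g)_d$. In particular, $\Theta^\circ$ is closed whenever $\Theta$ is.

For a finite set $B$ of valid pairs, put
$$B_k=\{(u_w,v_w):(u,v)\in B,\ w\text{ a node},\ |w|<k\}.$$
Let $\Theta_k$ be the least closed congruence containing $B_k$. All its pairs are valid. Since $B_k\subseteq\Theta_{k+1}^\circ$, we have
$$\Theta_k\subseteq\Theta_{k+1}^\circ. \tag{5}$$

A pair has *level* $i$ if it lies in $\Theta_{i+1}\setminus\Theta_i$. Replacing its components by $\Theta_i$-equivalent terms preserves its level.

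Let $Q=(Q_1,Q_2,\dots)$ be a sequence of finite sets of pairs in variables $x_1,\dots,x_n$. A *$Q$-chain* consists of one tuple $\vec r$ and pairs $(u^j,v^j)\in Q_j$ whose instances $(u^j(\vec r),v^j(\vec r))$ have levels $1\le i_1<i_2<\cdots$.

**Lemma 5.** For every $Q$ there is a finite set $B'$ of valid pairs such that no $Q$-chain exists when $B\supseteq B'$.

*Proof.* We use induction on $n$. Put the valid pairs of $Q_1$ into $B'$. Their instances lie in $\Theta_1$. So a chain must start with an invalid pair $(u,v)$ that has a valid instance. For $n=0$ there is no such pair.

For each such pair, fix a shortest node $w$ where the two trees differ. Since an instance is valid, one of $u_w,v_w$ is a variable, say $x_n$, and the other is a term $g\ne x_n$. Let $z=g$ if $g$ is a variable, and $z=\mu x_n.g$ otherwise. The term $z$ does not contain $x_n$.

In a chain starting with $(u,v)$, (5) and (4) give
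$$r_n\ \Theta_{i_1+|w|+1}\ z(\vec r).$$
For $j\ge|w|+2$ we have $i_j\ge i_1+|w|+1$. So substituting $z$ for $x_n$ in $(u^j,v^j)$ preserves the level of its instance. This gives a chain for the sets $Q'_j=Q_{j+|w|+1}[z/x_n]$, which use $n-1$ variables.

Add to $B'$ the sets supplied by induction for these finitely many sequences $Q'$. ∎

### 5.2 Balancing

Call a branch of a pair $(u,v)\in B$ *bad* if $(u_w,v_w)$ has level $|w|$ for every prefix $w$.

**Lemma 6.** There are a sequence $Q$ and a finite set $B''$ of valid pairs, both independent of $B$, such that if $B\supseteq B''$ and a bad branch exists, then a $Q$-chain exists.

*Proof.* Choose $m\ge1$ such that, for every symbol $\delta$, each variable occurring in $|\delta(\vec x)|$ occurs at some depth less than $m$. The finitely many terms $\delta(\vec x)_w$ with $|w|=m$ are the *caps*. Let $h$ bound the number of symbols on a path in a cap.

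Let $B''$ consist of the pairs $(G,G[y/x_k])$, where $G$ is a cap, $x_k$ is one of its argument variables that does not occur in $|G|$, and $y$ is a fixed fresh variable.

Follow a bad branch. At time $i$ we hold a pair that is componentwise $\Theta_i$-equivalent to the original pair at depth $i$, and so has level $i$. By (5), taking the next derivative preserves this property.

*The balancing move.* Let $w$ be the next $m$ directions. A side $\delta(\vec u)$ *stalls* if $\delta(\vec x)_w$ is defined. Otherwise it *pops*: some proper prefix $w'$ of $w$ has $\delta(\vec x)_{w'}=x_k$, so the side becomes its $k$-th argument in fewer than $m$ steps.

Suppose the left side stalls at time $i$. Let $p$ be the right side, and put $G=\delta(\vec x)_w$. If $x_k$ occurs in $|G|$, choose $v_k$ with $|v_k|<m$ and $\delta(\vec x)_{v_k}=x_k$. By (5), the $k$-th argument is then $\Theta_{i+m}$-equivalent to $p_{v_k}$. The other arguments of $G$ can be changed freely by $B''$, and for them we put $v_k=\varepsilon$.

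At time $i+m$ we may therefore hold the pair
$$\bigl(G(p_{v_1},p_{v_2},\dots),\ p_w\bigr). \tag{6}$$
Call $p$ the *pivot* and (6) the *result*. Balancing the right side is symmetric. Let $\mathrm{Res}(p)$ be the finite set of all pairs of the form (6) and their mirror images, where $G$ is any cap and the words are any nodes of $|p|$ of length at most $m$.

*The strategy.* Initially, wait until a side stalls and balance that side. After each balancing, follow the balanced side through its cap. After at most $h$ pops, one of two things happens.

- It stalls while still in the cap. Then balance the same side again.
- It becomes one of the displayed terms $p_{v_k}$. Both sides are now derivatives of $p$. Wait until the first time either side stalls, and balance that side.

During a wait, each side is always fewer than $m$ derivative steps from a subterm of its value at the start of the wait. An endless wait would thus involve finitely many pairs, which is impossible because their levels differ.

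So there are infinitely many pivots $p^1,p^2,\dots$, and their results have strictly increasing positive levels. Since $\mathrm{Res}(p)$ is finite, each term $p$ is a pivot only finitely often.

*The pivot path.* Each $p^{j+1}$ is reached from $p^j$ by at most $m+mh$ derivative steps, possibly followed by a wait. Concatenate these segments into one path.

Let $\mathrm{Next}(u)$ be the finite set of terms obtained from $u$ by taking at most $m+mh$ derivative steps, passing to a subterm, and taking at most $m$ more steps. From any term $u$ on a segment, the end of the segment is reached by at most $m+mh$ steps, then pops, then at most $m$ steps. So that end lies in $\mathrm{Next}(u)$. It follows that the path is infinite and visits each term only finitely often.

Consider the last visit of the path to a subterm $\delta(\vec u)$ of $p^1$. The rest of the path is a branch of $|\delta(\vec x)|$, since otherwise it would visit one of the arguments $\vec u$.

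Write $\delta(\vec u)=g(\vec r)$, where $g$ is obtained by replacing each subterm at depth $m$, and each variable at smaller depth, by its own new variable. We can choose $g$ in a finite set $\mathcal G$ of terms in $x_1,\dots,x_n$, where $n$ and $\mathcal G$ depend only on $m$ and the set of symbols.

All later steps and pops on the path can be performed on $g$ before substituting $\vec r$. So the $j$-th later pivot is $g^j(\vec r)$ for some $g^j\in\mathrm{Next}^j(\mathcal G)$.

The path stays inside $\delta(\vec x)$, so the variables of $g^j$ that stand for non-variable terms have depth at least $m$. A derivative step lowers such a depth by at most one. Hence every node of $|g^j(\vec r)|$ of length at most $m$ is a node of $|g^j|$. The corresponding result is therefore the instance under $\vec r$ of a pair in
$$Q_j=\bigcup\{\mathrm{Res}(p):p\in\mathrm{Next}^j(\mathcal G)\}.$$
These results form a $Q$-chain. ∎

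### 5.3 A finite certificate with rational terms

Take $Q$ and $B''$ from Lemma 6, take $B'$ from Lemma 5, and put $B=\{(s,t)\}\cup B'\cup B''$. Then there is no bad branch.

For $(u,v)\in B$, the nodes $w$ with $(u_w,v_w)\notin\Theta_{|w|}$ form a prefix-closed set, by (5). By König's lemma this set is finite. Hence $B_{k+1}\subseteq\Theta_k$ for some $k\ge1$.

Deriving $B_{k+1}$ from $B_k$ uses rule (4) finitely often. List the conclusions $c_1,\dots,c_p$ of these uses in order of derivation. Put $R=B_k\cup\{c_1,\dots,c_p\}$, and let $\Theta$ be the ordinary congruence generated by $R$.

Since $B_{k+1}\subseteq\Theta$, we have $B_k\subseteq\Theta^\circ$. The premise of $c_i$ lies in the congruence generated by $B_k$ and the earlier conclusions. So (F3) gives $c_i\in\Theta^\circ$ by induction on $i$. Thus
$$(s,t)\in R\subseteq\Theta^\circ. \tag{7}$$

### 5.4 Returning to finite terms

For each non-variable rational term $u$, introduce a new unknown. Write $[u]$ for this unknown applied to the variables of $u$, and put $[x]=x$. If $u=\delta(u^1,\dots,u^k)$, define $[u]$ by the right-hand side of the equation for $\delta$, with $[u^i]$ substituted for $x_i$. This definition is guarded.

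Let $\mathcal E$ be the set of all equations
$$[\delta(\vec x)]=\delta(\vec x),\qquad [u]([v^1],\dots,[v^n])=[u(v^1,\dots,v^n)],$$
where the left side of the second equation denotes substitution of $[v^i]$ for $x_i$.

Erasing brackets sends each finite term $p$ to a rational term $\tilde p$, and it commutes with heads and derivatives. By induction on $p$, the equations $\mathcal E$ derive $p=[\tilde p]$.

Put $R^*=\{(s,t)\}\cup\{([u],[v]):(u,v)\in R\}$. The rational pairs $(u,v)$ for which $R^*\cup\mathcal E$ derives $[u]=[v]$ form a congruence containing $R$. By (7), every equation of $R^*$ therefore passes the stability test using $R^*$ and a finite subset $\mathcal E_0\subseteq\mathcal E$.

Enlarge $\mathcal E_0$ so that, together with the equation for $(u,\vec v)$, it contains the equations for $(u',\vec v)$ for all subterms $u'$ of $u$. It remains finite, and its equations pass the test too:

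- The two sides of an equation of the first kind have the same head and identical derivatives.
- An equation of the second kind is trivial if $u$ is a variable. Otherwise its sides have the same head, and their derivatives are equal by the equations for the arguments of $u$.

Finally, extend $E$ by the definitions of all new unknowns used in these equations and derivations, and of the unknowns for their subterms. This is a finite guarded scheme. The set $R^*\cup\mathcal E_0$ is stable over it and contains $(s,t)$. This proves the Proposition and Theorem D. ∎
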